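\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\vp{\varphi}
\def\ve{\varepsilon}
\def\bI{\mathbf I}
\def\cP{\mathcal P}
\def\cM{\mathcal M}
\allowdisplaybreaks

\begin{document}
\title[Multi-linear mean values]{Sharp multi-linear mean values and the moments of Robert and Sargos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mean value theorem of Bourgain gives square root cancellation at the moment $2(n+1)$ for a product of $n-1$ exponential sums along separated arcs of a curve in $\mathbb R^n$. We determine the order of such mean values, up to $N^\ve$, for any number of factors and arbitrary positive exponents. In particular, $\lceil n/2\rceil-1$ factors suffice in Bourgain's theorem (two if $n=4$), and this number is optimal. We also lower his exponents $\frac{13}3$ and $\frac{17}3$ for the 8th and 10th moments of $\sum e(k^2x+k^4y)$ to $\frac{17}4$ and $\frac{45}8$.
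\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Summary}

Fix $n\geq3$, a compact interval $J$ and real functions $\vp_2,\dots,\vp_{n-1}$, smooth near $J$. We assume that, counting multiplicities,
\be\label{T}
\text{no non-trivial combination of $\vp_2''',\dots,\vp_{n-1}'''$ has $n-2$ zeros in $J$.}
\ee
For $U\subset NJ\cap\mathbb Z$ put
$$
f_U(x)=\sum_{k\in U}a_k\,e\Big(kx_0+k^2x_1+N\vp_2\Big(\frac kN\Big)x_2+\dots+N\vp_{n-1}\Big(\frac kN\Big)x_{n-1}\Big).
$$
Let $J_1,\dots,J_m\subset J$ be fixed disjoint closed intervals of positive length, and $U_j=NJ_j\cap\mathbb Z$. The main theorem of Bourgain's paper \cite[Theorem 1]{B1} is the case $m=n-1$, $a_k=1$ of the inequality
\be\label{B}
\int_{[0,1]^n}\prod_{j=1}^m|f_{U_j}|^{\frac{2(n+1)}m}dx\ll N^{n+1+\ve}.
\ee
It is formulated there with a non-vanishing Wronskian. That implies \eqref{T} on short intervals, and some condition on separated points cannot be avoided (see the end of \S5). By Descartes' rule, \eqref{T} holds on $[\frac12,1]$ for distinct powers $t^c$ with $c\neq0,1,2$.

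The exponent $n+1$ in \eqref{B} is optimal, but by H\"older's inequality the statement becomes stronger as $m$ decreases. We treat all $m\geq1$ and all exponents $p_1,\dots,p_m>0$. Put
$$
\cM(\mathbf p)=\int_\Omega\prod_{j=1}^m|f_{U_j}|^{p_j}dx,\qquad \Omega=[0,1]^2\times[-1,1]^{n-2},\qquad p=p_1+\dots+p_m.
$$
Our main result (Theorem \ref{main}) is that for $|a_k|\leq1$
\be\label{M}
\cM(\mathbf p)\ll N^\ve\Big(N^{\frac p2}+N^{p-n-1}+N^{p-1-\kappa(p_1)-\dots-\kappa(p_m)}\Big),
\ee
where, with $d$ running over integers,
\be\label{ka}
\kappa(q)=\min_{d\geq2}\Big(\frac{q-1}d+\frac{d-1}2\Big).
\ee
All three terms are attained, and if every $p_j\geq2$ they are attained by $a_k=1$ (Theorem \ref{lower}). We obtain the sharp bound for $\ell^2$ coefficients as well.

For equal exponents $p_j=p/m$ it follows that $\cM(\mathbf p)\ll N^{p/2+\ve}$ holds for all bounded coefficients exactly when
\be\label{range}
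p\leq\min(2n+2,\ 4m+6,\ 5m+4).
\ee
Thus \emph{\eqref{B} holds for all bounded coefficients if and only if $m\geq\frac n2-1$ and $(n,m)\neq(4,1)$.} For $n=6$, where \cite{B1} requires five factors, we get $\int|f_{U_1}f_{U_2}|^7\ll N^{7+\ve}$.

The case $n=3$, $m=1$ of \eqref{B} is the theorem of Bombieri and Iwaniec \cite{B-I}. For $n=4$, $m=1$, $p=10$, the value $N^{21/4}$ given by \eqref{M} is already in \cite[Theorem 4]{B1}. Later work has mostly concerned a single sum on other boxes: see \cite{D-G-W,G-M} for $n=3$, \cite{B2,D,Gl,F} for $n=4$, and \cite{J-O} for the moment curve in any dimension with one variable restricted. The papers \cite{B2,D} proceed through bilinear estimates in $\mathbb R^4$. We know of no earlier reduction of the number of factors in \eqref{B} for general $n$.

The proof rests on an inequality with exponents $(6,2,\dots,2)$ in which the intervals are allowed to cluster, at the cost of a Vandermonde determinant (\S3). To obtain it we decouple one factor at a time, along directions in which the others are essentially constant. This device is familiar from \cite{W,G-L-Y-Z}; the point here is the order in which the factors are taken. In \S4 the decomposition of Bourgain and Guth \cite{B-G} is applied to each factor separately, and the resulting bounds are averaged.

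The last section concerns the moments
$$
I_p(\lambda)=\int_0^1\!\!\int_0^1\Big|\sum_{N<k\leq2N}e(k^2x+\lambda k^4y)\Big|^pdxdy,\qquad I_p=I_p(1).
$$
Robert and Sargos \cite{R-S} proved
\be\label{RS}
I_8(N^{-\frac52})\ll N^{\frac92+\ve}
\ee
and $I_{10}\ll N^{49/8+\ve}$. Parsell \cite{P} obtained $I_{10}\ll N^{6+\ve}$, and Bourgain \cite{B1} obtained $I_8(N^{-7/3})\ll N^{13/3+\ve}$ and $I_{10}\ll N^{17/3+\ve}$. To our knowledge these have remained the best bounds. Theorem \ref{rs} gives
\be\label{new}
I_8\ll I_8(N^{-\frac94})\ll N^{\frac{17}4+\ve},\qquad I_{10}\ll N^{\frac{45}8+\ve}.
\ee
The estimate for $I_8(N^{-9/4})$ is sharp. We do not reach the expected bounds $I_8\ll N^{4+\ve}$ and $I_{10}\ll N^{5+\ve}$.

Throughout, $N$ is large and $\ve>0$ may change from line to line. Implied constants depend on $\ve$ and the fixed data, but not on $N$ or the coefficients. We write $\|a\|_I^2=\sum_{k\in I}|a_k|^2$.

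\section{Decoupling inequality for planar curves}

We use the theorem of Bourgain and Demeter \cite{B-D} in its local form. Let $\Gamma:[0,1]\to\mathbb R^2$ satisfy $|\Gamma'|,|\Gamma''|,|\Gamma'''|\ll1$ and $|\det(\Gamma',\Gamma'')|\gg1$. Cut $[0,1]$ into intervals $\sigma$ of length $\sim1/K$, the first and last possibly shorter. Let $h_\sigma(y)$ be a finite linear combination of the functions $e(K^2\Gamma(v)\cdot y)$, $v\in\sigma$. Then for $q\geq6$ and $\omega(y)=(1+|y|)^{-A}$, with any fixed $A>2$,
\be\label{dec}
\Big\|\sum_\sigma h_\sigma\Big\|_{L^q([-1,1]^2)}\ll K^{\frac12-\frac3q+\ve}\Big(\sum_\sigma\|h_\sigma\|^2_{L^q(\omega)}\Big)^{\frac12}.
\ee

Let $V$ be an interval of $O(N)$ integers. The periodic Strichartz inequality \cite{B3} reads
\be\label{str}
\Big\|\sum_{k\in V}a_ke(ku+k^2\alpha)\Big\|_{L^6([0,1]^2)}\ll N^\ve\|a\|_V.
\ee
For $g_V(u)=\sum_{k\in V}b_ke(ku)$, let $g_V^*$ be the maximum of $|g_{V'}|$ over subintervals $V'\subset V$. It is dominated by the convolution of $|g_V|$ with $\min(N,|u|^{-1})$ on $[-\frac12,\frac12]$. Hence
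\be\label{max}
\|g_V^*\|_{L^q[0,1]}\ll\log N\,\|g_V\|_{L^q[0,1]}\qquad(q\geq1).
\ee

\section{Construction of phases with prescribed critical points}

Let $\cP$ be the real span of $t,t^2,\vp_2,\dots,\vp_{n-1}$, with a fixed norm. By \eqref{T} and Rolle's theorem, $\cP$ has dimension $n$, and $P'$ has at most $n-1$ zeros in $J$ when $0\neq P\in\cP$. So for any nodes $z_1,\dots,z_n\in J$, repetitions allowed, the divided differences define an isomorphism
\be\label{iso}
\cP\to\mathbb R^n,\qquad P\mapsto\big(P'[z_1],P'[z_1,z_2],\dots,P'[z_1,\dots,z_n]\big).
\ee
It depends continuously on the nodes. By compactness, this map and its inverse are uniformly bounded for nodes in a compact interval $J^+$ containing $J$ in its interior. We draw two consequences.

First, given $z_1,\dots,z_{n-1}\in J^+$, take $Q\in\cP$ of norm one whose derivative vanishes at these nodes. Then on $J^+$
\be\label{lag}
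Q'(t)=u(t)\prod_{i=1}^{n-1}(t-z_i),\qquad |u|\sim1,\quad |u'|,|u''|\ll1,
\ee
because $u(t)=Q'[z_1,\dots,z_{n-1},t]$.

Second, let $r=n-2$ and let $t_0,\dots,t_r\in J^+$ be distinct. Newton's interpolation formula with nodes $t_0,t_0,t_1,\dots,t_r$ shows that
\be\label{coord}
P\mapsto\big(P'(t_0),P''(t_0),P'(t_1),\dots,P'(t_r)\big)
\ee
is the composition of \eqref{iso} with a triangular matrix. Its determinant is therefore comparable in absolute value to
\be\label{D}
D=\prod_{i=1}^r|t_i-t_0|^2\prod_{1\leq i<l\leq r}|t_i-t_l|.
\ee

\section{A mean value inequality for clustered intervals}

Here $|I|$ denotes the number of elements of an interval of integers.

\begin{proposition}\label{key}
Fix $c>0$. Let $I_0,\dots,I_r\subset NJ$ be intervals of integers with $\operatorname{dist}(I_i,I_l)\geq c|I_i|$ for all $i\neq l$. Define $D$ by \eqref{D}, with $Nt_i\in I_i$. Then for arbitrary coefficients
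$$
\int_\Omega|f_{I_0}|^6\prod_{i=1}^r|f_{I_i}|^2dx\ll N^\ve D^{-1}\|a\|_{I_0}^6\prod_{i=1}^r\|a\|_{I_i}^2.
$$
\end{proposition}

\subsection{Setting up the iteration}
Let $K$ be a large integer depending on $\ve$. A \emph{block} is a set $[hK^s,(h+1)K^s)\cap\mathbb Z$ with integers $h$ and $s\geq0$. If $s\geq1$ it is the union of $K$ blocks, its \emph{children}. For a block $I_i$, let $\bar I_i=[t_i,t_i+\ell_i]$ be the convex hull of $I_i/N$. Thus $\ell_i=0$ for a singleton and $\ell_i\gg K/N$ otherwise.

Cover each given interval by $O_K(1)$ sufficiently short blocks, extending the coefficients by zero. This reduces matters to a tuple $\bI=(I_0,\dots,I_r)$ of disjoint blocks with $\bar I_i\subset J^+$ and
\be\label{whit}
\ell_i\leq K^{-2}\operatorname{dist}(\bar I_i,\bar I_l)\qquad(i\neq l).
\ee
Every tuple of sub-blocks again satisfies \eqref{whit}, and its value of $D$ is comparable to the original one. Put $\delta_{il}=|t_i-t_l|$ and
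$$
s_0=\ell_0^2\prod_{i\geq1}\delta_{0i},\qquad s_j=\ell_j\,\delta_{0j}^2\prod_{i\neq0,j}\delta_{ij}\quad(1\leq j\leq r).
$$
We shall always subdivide a block for which $s_j$ is largest.

For $P\in\cP$ write $F_I(P)=\sum_{k\in I}b_ke(P(k/N))$. Normalize Lebesgue measure on $\cP$ so that $dP=dx$ when
\be\label{Px}
P(t)=N\big(x_0t+x_1t^2+x_2\vp_2(t)+\dots+x_{n-1}\vp_{n-1}(t)\big).
\ee
Define a norm and a weight by
$$
|P|_{\bI}=\frac1N\max\Big(\sup_{\bar I_0}|P''|,\ \max_{0\leq i\leq r}\sup_{\bar I_i}|P'|\Big),\qquad W_{\bI}(P)=(1+|P|_{\bI})^{-n-7}.
$$
The weight increases on passing to sub-blocks. Also
\be\label{shift}
W_{\bI}(P+yR)\ll(1+|y|)^{n+7}W_{\bI}(P)\qquad\text{if }|R|_{\bI}\ll1.
\ee
Let $L$ be the least power of $K$ with $L\geq N^{1/2}$. Set $[b]_I^2=\sum_V\|g_V^*\|_6^2$, where $V$ runs over the blocks of size $\min(L,|I|)$ in $I$. Let $\Lambda(\bI)$ be the least constant such that for all $b$
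\be\label{Lam}
\int_{\cP}|F_{I_0}|^6\prod_{i=1}^r|F_{I_i}|^2\,W_{\bI}\,dP\leq\Lambda(\bI)\,[b]_{I_0}^6\prod_{i=1}^r\|b\|_{I_i}^2.
\ee
In the next two steps the implied constants are independent of $K$.

\subsection{Subdividing a factor with exponent 2}
Suppose that $s_j>0$ is largest for some $j\geq1$, and that either $\ell_0\geq N^{-1/2}$ or $\ell_0=0$. By \eqref{lag} there is $R\in\cP$ with
$$
R'(t)=\frac K{s_j}u(t)(t-t_0)^2\prod_{i\neq0,j}(t-t_i).
$$
From \eqref{whit} we find
$$
|R'|\sim\frac K{\ell_j}\ \text{ on }\bar I_j,\qquad |R'|\ll\frac{Ks_i}{s_j\delta_{ij}}\leq\frac K{\delta_{ij}}\ \text{ on }\bar I_i\quad(0\leq i\leq r,\ i\neq j).
$$
On $\bar I_0$ we have $|R''|\ll K/(\ell_0\delta_{0j})\leq\ell_0^{-2}\leq N$ if $\ell_0>0$, and $R''=0$ if $\ell_0=0$. Since $\delta_{ij}\geq\ell_j\gg K/N$, it follows that $|R|_{\bI}\ll1$. Moreover $R$ varies by $O(1)$ on each $\bar I_i$ with $i\neq j$, and on the hull of each child $I'$ of $I_j$. Its values at the left endpoints of these hulls are $\gg1$ apart.

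Consequently, for fixed $P$, the spectra of the $K$ functions
$$
y\mapsto\Big(F_{I_0}^3F_{I'}\prod_{i\neq0,j}F_{I_i}\Big)(P+yR)
$$
lie in intervals of length $O(1)$ with centres $\gg1$ apart. After multiplication by a fixed non-zero Schwartz function with compactly supported Fourier transform, they are almost orthogonal in $L^2(\mathbb R)$. Integrate the resulting inequality against $W_{\bI}(P)\,dP$ and remove the translations by \eqref{shift}. We obtain
\be\label{stepA}
\Lambda(\bI)\ll\max\Lambda(\bI'),
\ee
where $\bI'$ arises from $\bI$ on replacing $I_j$ by a child.

\subsection{Subdividing the factor with exponent 6}
Suppose that $s_0$ is largest and $|I_0|>L$, so that $\ell_0\gg KN^{-1/2}$. Pick $z\in J$ with $|z-t_0|\sim1$. By \eqref{lag} there are $R_1,R_2\in\cP$ with
$$
R_1'=\frac{K^2\ell_0}{s_0}u_1(t)(t-z)\prod_{i\geq1}(t-t_i),\qquad R_2'=\frac{K^2}{s_0}u_2(t)(t-t_0)\prod_{i\geq1}(t-t_i).
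$$
Write $R=(R_1,R_2)$ and $\Gamma(v)=K^{-2}R(t_0+\ell_0v)$. Then $\Gamma'(v)=(A_1(v),vA_2(v))$, where $|A_1|,|A_2|\sim1$. By \eqref{whit}, the first two derivatives of $A_1,A_2$ are $O(K^{-2})$. So \eqref{dec} applies to $\Gamma$.

On $\bar I_0$ we have $|R'|,|R''|\ll K^2\ell_0^{-2}\ll N$. On $\bar I_i$, $i\geq1$,
$$
|R'|\ll\frac{K^2s_i}{s_0\delta_{0i}}\leq\frac{K^2}{\delta_{0i}}\leq\frac1{\max(\ell_0,\ell_i)}.
$$
Thus $|R_1|_{\bI},|R_2|_{\bI}\ll1$. Furthermore, if $G=\prod_{i\geq1}F_{I_i}$, then $y\mapsto G(P+y\cdot R)$ has its spectrum in a disc of radius $O(1)$. Taking $A=n+10$ in the weight $\omega$, we deduce that
$$
\sup_{y\in[-1,1]^2}|G(P+y\cdot R)|^2\ll\int|G(P+y'\cdot R)|^2\omega(y')\,dy'.
$$
Together with \eqref{dec} for $q=6$, this gives
\begin{multline*}
\int_{[-1,1]^2}\big(|F_{I_0}|^6|G|^2\big)(P+y\cdot R)\,dy\\
\ll K^\ve\Big\{\sum_{I'}\Big(\iint|F_{I'}(P+y\cdot R)|^6|G(P+y'\cdot R)|^2\omega(y)\omega(y')\,dydy'\Big)^{\frac13}\Big\}^3,
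\end{multline*}
the sum being over the children of $I_0$.

Integrate against $W_{\bI}(P)\,dP$, apply Minkowski's inequality, and replace $P$ by $P-y\cdot R$ using \eqref{shift}. The remaining translation of $G$ by $(y'-y)\cdot R$ only multiplies its coefficients $b_k$ by numbers of modulus one. Since $\sum_{I'}[b]_{I'}^2=[b]_{I_0}^2$, we get
\be\label{stepB}
\Lambda(\bI)\ll K^\ve\max\Lambda(\bI'),
\ee
where now $I_0$ is replaced by a child.

\subsection{End of the proof}
As long as $|I_0|>L$, one of \eqref{stepA}, \eqref{stepB} applies. Once $|I_0|\leq L$ we have $\ell_0\leq KN^{-1/2}$, and partial summation yields
$$
|F_{I_0}(P)|\ll K^2(1+|P|_{\bI})\,g_{I_0}^*\big(P'(t_0)/N\big).
$$
The left side of \eqref{Lam} is then
\be\label{frozen}
\ll K^{12}\int g_{I_0}^*\big(P'(t_0)/N\big)^6\prod_{i=1}^r|F_{I_i}(P)|^2\,(1+|P|_{\bI^0})^{-n-1}dP,
\ee
where $\bI^0=(\{Nt_0\},I_1,\dots,I_r)$. For this tuple $\ell_0=s_0=0$. The direction $R$ of \S3.2 has $R'(t_0)=0$, so translation along it leaves the first factor in \eqref{frozen} unchanged. We may therefore apply the argument of \S3.2 to \eqref{frozen} until $I_1,\dots,I_r$ are singletons $\{k_i\}$. At that point $N|P|_{\bI^0}$ is the maximum norm in the coordinates \eqref{coord}. By periodicity of $g_{I_0}^*$, the integral is $\ll D^{-1}\|g_{I_0}^*\|_6^6\prod|b_{k_i}|^2$.

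There were $O(\log N/\log K)$ steps, each costing at most $C_\ve K^\ve$. Choosing $K$ with $K^\ve\geq C_\ve$ proves $\Lambda(\bI)\ll N^\ve D^{-1}$.

To return to $\Omega$, use periodicity to replace $x_1$ by $\alpha+x_1/N$, and integrate also over $\alpha\in[0,1]$. Then $f_I=F_I(P)$, with $b_k=a_ke(k^2\alpha)$ and $P$ as in \eqref{Px}, and $W_{\bI}(P)\gg1$ for $x\in\Omega$. Finally, Minkowski's inequality, \eqref{max} and \eqref{str} give
$$
\Big(\int_0^1[b]_{I_0}^6\,d\alpha\Big)^{\frac13}\leq\sum_V\Big(\int_0^1\|g_V^*\|_6^6\,d\alpha\Big)^{\frac13}\ll N^\ve\|a\|_{I_0}^2.
$$
This proves Proposition \ref{key}.\qed

\section{Mean value estimates for any number of factors}

We consider two normalizations together:
$$
\text{(a)}\quad|a_k|\leq1;\qquad\qquad\text{(b)}\quad\|a\|_{U_j}^2\leq N\ \text{ for each }j.
$$
Put $C(0)=0$, and for integers $d\geq1$ put
$$
C(d)=\tfrac12(d-1)(d-2)\ \text{ in case (a)},\qquad C(d)=d(d-1)\ \text{ in case (b)}.
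$$
Extend $C$ linearly between consecutive integers. It is non-decreasing, vanishes on $[0,1]$, and $C(2)\leq2$. Let $\kappa$ be the inverse of the convex increasing function $s\mapsto2s+C(s)$. In case (a) this is the function \eqref{ka}. It takes the value $d$ at $1+\frac12d(d+1)$, the critical exponent in Drury's restriction theorem for curves in $\mathbb R^d$ \cite{Dr}. In case (b)
\be\label{kb}
\kappa(q)=\min_{d\geq1}\Big(\frac q{2d}+\frac{d-1}2\Big).
\ee

\subsection{Reduction to level sets}
Take a large $K$ and cover $U_j$ by $O_K(1)$ blocks of equal size at most $N\min(1,|J|)$. For any of these blocks or their descendants $\tau$, write $f_\tau$ for $f_{\tau\cap U_j}$. Let $B_\tau(x)$ be the $2n$-th largest of the numbers $|f_{\tau'}(x)|$, with $\tau'$ a child of $\tau$. For a singleton put $B_\tau=|f_\tau|\leq N^{1/2}$. Following \cite{B-G}, we iterate the inequality $|f_\tau|\leq2n\max_{\tau'}|f_{\tau'}|+KB_\tau$. For $K$ large in terms of $\ve$ this gives
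$$
|f_{U_j}|\ll N^\ve\max_\tau B_\tau.
$$

Hence $\Omega$ is a union of $(\log N)^{O(1)}$ sets $E$, each with parameters $\beta_j,\theta_j\geq0$ having the following properties for $x\in E$.
\begin{itemize}
\item $|f_{U_j}(x)|\ll N^{\frac12+\beta_j+\ve}$.
\item If $\beta_j>0$, then $B_\tau(x)\geq N^{\frac12+\beta_j}$ for one of the blocks $\tau$ attached to $U_j$, of size $N^{1-\theta_j}\geq K$.
\end{itemize}
If $\beta_j=0$ we set $\theta_j=0$. Put $\eta_j=\theta_j$ in case (a) and $\eta_j=\theta_j/2$ in case (b). The trivial bound for $B_\tau$ shows that
$$
\mu_j:=\beta_j+\eta_j\leq\tfrac12.
$$

\subsection{The measure of a level set}
Let $\mathbf d=(d_1,\dots,d_m)$ be non-negative integers with $\sum d_j\leq n$. With $\beta=\max\beta_j$, define
$$
\Phi(\mathbf d)=\sum_j\big(C(d_j)\eta_j-2d_j\beta_j\big),\qquad\mu(\mathbf d)=\max\big(\{\beta\}\cup\{\mu_j:d_j\geq2\}\big).
$$
We claim that
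\be\label{level}
|E|\ll N^{\Phi(\mathbf d)-2\mu(\mathbf d)+\ve}.
\ee
This is trivial if $\beta=0$. Otherwise we may assume that $d_j=0$ whenever $\beta_j=0$, since such indices affect neither side.

Suppose first that $d_i\geq2$ for some $i$. For each $j$ with $d_j>0$ and each $x\in E$, some block of size $N^{1-\theta_j}$ has $n$ pairwise non-adjacent children with $|f_{\tau'}(x)|\geq N^{1/2+\beta_j}$. Select $d_j$ of them if $j\neq i$. Select $d_i-1$ of them if $j=i$, and let one of these be $I_0$. Intersect the selected children with the respective $U_j$. Complete the list to $n-1$ intervals by adding singletons in $NJ$, with coefficient one, at distance $\gg N$ from all other members. There is room for these when $K$ is large.

Proposition \ref{key} applies to this list, and
$$
D^{-1}\ll N^{-\theta_i}\prod_jN^{\theta_jd_j(d_j-1)/2}.
$$
The intervals coming from $U_j$ carry the total exponent $2e_j$, where $e_i=d_i+1$ and $e_j=d_j$ for $j\neq i$. Apply Chebyshev's inequality, and sum over the blocks and the $O_K(1)$ selections of children. This yields
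$$
|E|\ll N^{\ve-\theta_i}\prod_{d_j>0}\Big(N^{\theta_jd_j(d_j-1)/2-2e_j\beta_j}\sum_{|\tau|=N^{1-\theta_j}}\big(\|a\|_{\tau\cap U_j}^2/N\big)^{e_j}\Big).
$$
The sum over $\tau$ is $\ll N^{-\theta_j(e_j-1)}$ in case (a), and at most $1$ in case (b). In both cases
\be\label{level0}
|E|\ll N^{\Phi(\mathbf d)-2\mu_i+\ve}\qquad\text{whenever }d_i\geq2.
\ee

This proves \eqref{level}, except when $\mu(\mathbf d)=\beta=\beta_i$ for an index with $d_i\leq1$. In that event raise $d_i$ to $2$, and lower the other entries by at most $2-d_i$ in total so that the sum stays $\leq n$. Call the new vector $\mathbf d'$. The index $i$ contributes
$$
C(2)\eta_i-4\beta-2(\beta+\eta_i)\leq-6\beta
$$
to $\Phi(\mathbf d')-2\mu_i$, against $-2(d_i+1)\beta$ in $\Phi(\mathbf d)-2\beta$. Lowering another entry by one increases $\Phi$ by at most $2\beta$. So $\Phi(\mathbf d')-2\mu_i\leq\Phi(\mathbf d)-2\beta$, and \eqref{level0} for $\mathbf d'$ gives \eqref{level}.

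\subsection{Choice of $\mathbf d$}
Choose real numbers $0\leq\kappa_j\leq\kappa(p_j)$ with
$$
\sum\kappa_j=\min\Big(n,\sum\kappa(p_j)\Big),
$$
and put $q_j=p_j-2\kappa_j$. Then $q_j\geq C(\kappa_j)\geq0$. Order the indices so that those with $\kappa_j>1$ come first, with $\mu_j$ non-increasing among them. We round the $\kappa_j$ by systematic sampling: for $0\leq\xi<1$ let
$$
d_j(\xi)=\lfloor S_j+\xi\rfloor-\lfloor S_{j-1}+\xi\rfloor,\qquad S_j=\kappa_1+\dots+\kappa_j.
$$
Then $\sum d_j(\xi)\leq n$. Each $d_j(\xi)$ lies in $\{\lfloor\kappa_j\rfloor,\lceil\kappa_j\rceil\}$ and has mean $\kappa_j$, so $C(d_j(\xi))$ has mean $C(\kappa_j)$.

Let $\rho(v)$ be the measure of the set of $\xi$ with $\mu(\mathbf d(\xi))>v$. The mean over $\xi$ of $\sum p_j\beta_j+\Phi(\mathbf d)-2\mu(\mathbf d)$ equals
\be\label{cake}
\int_0^{1/2}\Big\{\sum_{\beta_j>v}\big(q_j-C(\kappa_j)\big)+\sum_{\mu_j>v}C(\kappa_j)-2\rho(v)\Big\}dv.
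\ee
If $\rho(v)=1$, the integrand is at most $\sum q_j-2$.

Suppose that $\rho(v)<1$. Then $v\geq\beta$, so the first sum is empty. Only indices with $\kappa_j>1$ and $\mu_j>v$ contribute to the second sum, and they form an initial segment $1,\dots,l$. When $S_l+\xi\geq l+1$, one of $d_1,\dots,d_l$ is at least $2$, and so $\mu(\mathbf d)>v$. Hence $S_l-l\leq\rho(v)<1$. In particular $1<\kappa_j<2$ for $j\leq l$, and
$$
\sum_{j\leq l}C(\kappa_j)\leq2\sum_{j\leq l}(\kappa_j-1)\leq2\rho(v).
$$
So in this case the integrand is at most $0$.

Thus \eqref{cake} is at most $\max(0,\frac p2-1-\sum\kappa_j)$. Using \eqref{level} with a suitable $\xi$, we get
$$
\int_E\prod|f_{U_j}|^{p_j}\ll N^{\frac p2+\sum p_j\beta_j+\ve}|E|\ll N^\ve\big(N^{\frac p2}+N^{p-1-\sum\kappa_j}\big).
$$
Adding up the sets $E$ completes the proof of our main result.

\begin{theorem}\label{main}
Assume \eqref{T}, and let $m\geq1$ and $p_1,\dots,p_m>0$. Then
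$$
\int_\Omega\prod_{j=1}^m|f_{U_j}|^{p_j}dx\ll N^\ve\Big(N^{\frac p2}+N^{p-n-1}+N^{p-1-\sum_j\kappa(p_j)}\Big),
$$
where $\kappa$ is given by \eqref{ka} if $|a_k|\leq1$, and by \eqref{kb} if $\|a\|_{U_j}^2\leq N$ for all $j$.
\end{theorem}

\noindent{\bf Remarks.}

(i) The constant depends on the intervals $J_j$ only through a lower bound for their mutual distances.

(ii) Let $p_j=p/m$. In case (a) the third term is at most $N^{p/2}$ exactly when $p\leq m(d+1)+\frac{2d}{d-2}$ for all $d\geq3$. The minimum occurs at $d=3$ or $d=4$, which gives \eqref{range}.

(iii) In case (b) the corresponding range is $p\leq\min(2n+2,2m+4)$. By the next section, the $\ell^2$ version of \eqref{B} noted in \cite{B1} therefore does need $n-1$ factors.

\section{Lower bounds}

\begin{theorem}\label{lower}
In both cases, the supremum of $\cM(\mathbf p)$ over the admissible coefficients is $\gg N^{p/2}+N^{p-n-1}+N^{p-1-\sum\kappa(p_j)}$. If all $p_j\geq2$, the lower bound of case {\rm(a)} holds for $a_k=1$, up to a factor $N^{-\ve}$.
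\end{theorem}

\begin{proof}
Below, $c>0$ is a small constant.

\emph{The second term.} Take constant coefficients, and restrict to $0\leq x_1\leq cN^{-2}$ and $0\leq x_\nu\leq cN^{-1}$ for $\nu\neq1$.

\emph{The first term.} Random signs give it, by Khintchine's inequality. Now let $a_k=1$ and all $p_j\geq2$. If $m>n$, the second term dominates the first. If $m\leq n$, insert the positive definite weight $\prod_{\nu\geq2}(1-|x_\nu|)_+$ and keep the diagonal terms to get $\cM(2,\dots,2)\gg N^m$. Write $2=(1-c)p_j'+cp_j$ with $0<p_j'\leq2$. Theorem \ref{main} gives $\cM(\mathbf p')\ll N^{p'/2+\ve}$. H\"older's inequality $\cM(2,\dots,2)\leq\cM(\mathbf p')^{1-c}\cM(\mathbf p)^c$ then gives $\cM(\mathbf p)\gg N^{p/2-\ve}$.

\emph{The third term.} We may assume $\sum\kappa(p_j)<n$. Fix points $t_j$ interior to $J_j$. Write the phase as $NQ(k/N)$, with
$$
Q(t)=x_0t+Nx_1t^2+x_2\vp_2(t)+\dots+x_{n-1}\vp_{n-1}(t).
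$$
We use only small $Q\in\cP$, reading $x_0,x_1$ modulo $1$. Then $dx\sim N^{-1}dQ$, where $dQ$ is a fixed Lebesgue measure on $\cP$.

In case (b), let $d_j$ attain the minimum in \eqref{kb} for $q=p_j$. Put $a_k=cN^{1/(2d_j)}$ when $|k-Nt_j|\leq N^{1-1/d_j}$, and $a_k=0$ elsewhere. By the pigeonhole principle, the set
$$
\|Q\|\leq c,\qquad|Q^{(i)}(t_j)|\leq cN^{\frac i{d_j}-1}\quad(1\leq i<d_j,\ 1\leq j\leq m)
$$
has measure $\gg\prod N^{-(d_j-1)/2}$. On it $|f_{U_j}|\gg N^{1-1/(2d_j)}$, by Taylor's formula. This gives the required bound.

In case (a), suppose first that all $p_j\geq2$, and take $a_k=1$. As in the classical example for Tarry's singular integral \cite{A-C-K}, we use degenerate critical points and let them move. The minimum in \eqref{ka} is attained at $d_j=\lfloor\kappa(p_j)\rfloor+1\geq2$, and $\sum(d_j-1)\leq n-1$. Apply \eqref{lag}, placing any spare nodes in $J^+\setminus J$. We obtain a small $Q_0\in\cP$ such that $Q_0'$ vanishes on $J$ only at the $t_j$, with exact orders $d_j-1$.

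For $Q$ near $Q_0$, the function $Q^{(d_j-1)}$ has a unique zero $t_j(Q)$ near $t_j$. The functions $Q\mapsto Q^{(i)}(t_j(Q))$, $1\leq i\leq d_j-2$, vanish at $Q_0$. Their differentials there are $P\mapsto P^{(i)}(t_j)$, which are independent by \eqref{iso}. So the conditions
\be\label{caustic}
|Q^{(i)}(t_j(Q))|\leq cN^{\frac i{d_j}-1}\qquad(1\leq i\leq d_j-2,\ 1\leq j\leq m)
\ee
cut out a set of measure $\gg\prod N^{-(d_j-1)/2+1/d_j}$ in a small fixed neighbourhood of $Q_0$.

Take $Q$ in this set, fix $j$ and write $d=d_j$. Since $|Q'|\leq\frac12$ and $Q''\ll1$, Poisson summation gives
$$
f_{U_j}=N\int_{J_j}e(NQ(t))\,dt+O(1).
$$
Put $t=t_j(Q)+N^{-1/d}v$. For $|v|\geq1$ and $t\in J_j$ we have $|Q'(t)|\sim|t-t_j(Q)|^{d-1}$ and $|Q''(t)|\ll|t-t_j(Q)|^{d-2}$. Near $t_j$ this follows from \eqref{caustic} and Taylor's formula, and elsewhere from the closeness of $Q$ to $Q_0$. Integration by parts shows that the range $|v|\geq A\geq1$ contributes $O(N^{-1/d}A^{1-d})$ to the integral. For $|v|\leq A$,
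$$
NQ(t)=\text{const}+bv^d+O_A(c+N^{-1/d}),\qquad|b|\sim1.
$$
Now $|\int_{\mathbb R}e(bv^d)\,dv|\sim1$. Taking $A$ large and then $c$ small, we find $|f_{U_j}|\gg N^{1-1/d_j}$. Therefore
$$
\cM(\mathbf p)\gg N^{-1}\prod_jN^{p_j-\frac{p_j-1}{d_j}-\frac{d_j-1}2}=N^{p-1-\sum\kappa(p_j)}.
$$

Finally, if $p_j<2$ for some indices, put independent random signs on those $U_j$. At every point, each such factor has expectation $\sim N^{p_j/2}=N^{p_j-\kappa(p_j)}$. The preceding argument applies to the other factors.
\end{proof}

\noindent{\bf Remarks.}

(i) A translation of $x$ can be absorbed in the coefficients, so the first assertion of Theorem \ref{lower} holds on $[0,1]^n$ as well. For $a_k=1$ the symmetry of $\Omega$ matters, as \cite{F} shows for $(\vp_2,\vp_3)=(t^3,t^4)$.

(ii) A non-vanishing Wronskian alone would not suffice in Theorem \ref{main}. Take $n=6$ and the functions $\cos\gamma t$, $\sin\gamma t$, $\cos2\gamma t$, $\sin2\gamma t$. Let $J_1,\dots,J_5$ be short intervals differing by periods. Restrict to $|x_1|\leq cN^{-2}$ and run the above construction with $d=5$ and $Q_0'$ a multiple of $(1-\cos\gamma(t-t_1))^2$. The conditions \eqref{caustic} coincide for all $j$, so all five sums are $\gg N^{4/5}$ on a set of measure $\gg N^{-2-9/5}$. For $p=14$ this gives $\cM(\mathbf p)\gg N^{37/5}$ instead of $N^7$.

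\section{On the 8th and 10th moments of Robert and Sargos}

Let $S(x,y)=\sum_{N<k\leq2N}e(k^2x+k^4y)$. We shall prove that
\be\label{goal}
\int_0^1\!\!\int_\lambda^{2\lambda}|S|^8\,dydx\ll N^{2+\ve}\qquad\text{for }N^{-\frac52}\leq\lambda\leq N^{-\frac94}.
\ee
As in \cite[\S5]{B1}, we decouple into short sums and average over their starting point. There the sums have length $N^{2/3}$, up to which their linear and quadratic coefficients are equidistributed for each starting point. We take
$$
M=\lfloor N^{3/4}\rfloor,\qquad H=N/M\sim N^{1/4}.
$$
A single starting point now covers only a proportion $1/H$ of the possible linear coefficients, and we rely on $H$ neighbouring starting points to cover the rest. They can fail to do so. We compensate with a weight, for which the $\ell^2$ form of \eqref{dec} leaves room.

\subsection{Decoupling with a weight}
For $\alpha\in\mathbb T^2\times\mathbb R^2$ let
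$$
F(\alpha)=\max_V\Big|\sum_{l\in V}e(\alpha_1l+\alpha_2l^2+\alpha_3l^3+\alpha_4l^4)\Big|,
$$
with $V$ ranging over subintervals of $[1,M]$. The part of $S$ coming from $(k,k+M]$ is at most $F_k(x,y)=F(\alpha(k;x,y))$ in modulus, where
$$
\alpha(k;x,y)=(2kx+4k^3y,\ x+6k^2y,\ 4ky,\ y).
$$
These coordinates satisfy
\be\label{rel}
\alpha_1=2k\alpha_2-2k^2\alpha_3,\qquad 2\alpha_2-4k\alpha_3=2x-4k^2y=:\psi_k(x,y).
\ee
Let $C_0$ be a large absolute constant, write $\|\cdot\|$ for the distance to $\mathbb Z$, and put
$$
w_k(x,y)=\#\{h\in\mathbb Z:\ |h|\leq H,\ \|h\psi_k(x,y)\|\leq C_0/H\}\geq1.
$$

Fix a residue class modulo $M$, and let $k$ run over its $O(H)$ members in $(N-M,2N)$. Cover $[0,1]\times[\lambda,2\lambda]$ by a grid of rectangles $B$ of size $M^{-2}\times M^{-2}N^{-2}$. Let $B^*$ be the concentric $N^\ve$-dilate of $B$. Apply \eqref{dec} with $q=8$, $K=H$, $\Gamma(v)=((1+v)^2,(1+v)^4)$ and $A$ large. This gives
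\be\label{loc}
\int_B|S|^8\ll N^\ve H\Big(\sum_k\|F_k\|_{L^8(B^*)}^2\Big)^4+|B|.
\ee

Define $w_{k,B}$ like $w_k$ at the centre of $B$, but with $C_0+1$ in place of $C_0$. Since $\psi_k$ varies by $O(N^\ve M^{-2})$ on $B^*$, we have $w_k\leq w_{k,B}$ there. For $1\leq|h|\leq H$, as $k$ runs through its class, $h\psi_k$ moves monotonically in steps $\sim|h|\lambda NM$. Its total range is $O(H\lambda N^2)=O(1)$. So it comes within $O(1/H)$ of an integer $O(1+(|h|\lambda N^2)^{-1})$ times. Summing over $h$,
$$
\sum_kw_{k,B}\ll H+\frac{\log N}{\lambda N^2}\ll\frac{\log N}{\lambda N^2}.
$$
By H\"older's inequality, for any $z_k\geq0$,
$$
\Big(\sum z_k^2\Big)^4\leq\Big(\sum w_{k,B}^{1/3}\Big)^3\sum\frac{z_k^8}{w_{k,B}}\ll\frac{H^2\log N}{\lambda N^2}\sum\frac{z_k^8}{w_{k,B}}.
$$
Insert this in \eqref{loc}, sum over $B$, and average over the $M$ residue classes. We arrive at
\be\label{red}
\int_0^1\!\!\int_\lambda^{2\lambda}|S|^8\ll\frac{N^\ve H^3}{\lambda N^2M}\,\Sigma+1,\qquad\Sigma=\sum_{N/2\leq k\leq2N}\int_0^1\!\!\int_{\lambda/2}^{3\lambda}\frac{F_k^8}{w_k}\,dydx.
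\ee

\subsection{Distribution of the coefficients}
Divide $\mathbb T^2\times\mathbb R^2$ into cells with sides $M^{-1},M^{-2},M^{-3},M^{-4}$.

\begin{lemma}\label{cell}
For every cell $\Delta$,
$$
\sum_{N/2\leq k\leq2N}\int_0^1\!\!\int_{\lambda/2}^{3\lambda}\frac{1_\Delta(\alpha(k;x,y))}{w_k(x,y)}\,dydx\ll\frac1{\lambda M^{10}}=\frac{|\Delta|}\lambda.
$$
\end{lemma}

\begin{proof}
Let $E_k$ be the set of $(x,y)$ in the domain with $\alpha(k;x,y)\in\Delta$. For fixed $k$ we have $dxdy=d\alpha_2d\alpha_3/4k$. The variable $\alpha_2$ lies in an interval of length $M^{-2}$. The variable $\alpha_3$ lies in an interval on which $2k^2\alpha_3$ varies by $O(N^2M^{-3})=O(1/H)$. By \eqref{rel}, for given $\alpha_2$ the condition on $\alpha_1$ confines $\alpha_3$ to a set of measure $O(M^{-1}N^{-2})$. Hence
\be\label{Ek}
|E_k|\ll N^{-3}M^{-3}.
\ee

Call $k$ active if $E_k\neq\emptyset$. Since $k=\alpha_3/4\alpha_4$, the active $k$ lie in an interval of length $O(N/(\lambda M^4))$. As $\lambda M^3\leq1$, they can be divided into $O(1/(\lambda M^3))$ groups of diameter at most $H$.

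Let $k$ and $k+h$ belong to the same group. Take any $(x,y)\in E_k$, put $\alpha=\alpha(k;x,y)$, and let $\alpha'\in\Delta$ be the image of a point of $E_{k+h}$. By \eqref{rel}, modulo $1$,
\begin{align*}
\alpha_1'&=2(k+h)\alpha_2-2(k+h)^2\alpha_3+O(NM^{-2}+N^2M^{-3})\\
&=\alpha_1+h\psi_k(x,y)-2h^2\alpha_3+O(1/H).
\end{align*}
Here $h^2\alpha_3\ll H^2\lambda N\ll1/H$ and $\|\alpha_1'-\alpha_1\|\leq1/M$. So $\|h\psi_k(x,y)\|\leq C_0/H$ if $C_0$ is large enough.

It follows that on $E_k$ the weight $w_k$ is at least the number of members of the group of $k$. By \eqref{Ek}, each group contributes $O(N^{-3}M^{-3})$. The lemma follows since $N^3\sim M^4$.
\end{proof}

\subsection{Application of the 8th moment bound}
By partial summation, the values of $F$ on a cell are comparable. Lemma \ref{cell} therefore gives
$$
\Sigma\ll\frac1\lambda\int_0^{4\lambda}\!\!\int_0^{30\lambda N}\!\!\int_{\mathbb T^2}F(\alpha)^8\,d\alpha_1d\alpha_2\,d\alpha_3\,d\alpha_4.
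$$
Fix $\alpha_4$, and restrict $\alpha_3$ to an interval of length $M^{-2}$. The mean of $F^8$ is then $\ll M^{4+\ve}$. This follows from \eqref{max} and the Bombieri--Iwaniec bound, that is, Theorem \ref{main} with $n=3$, $m=1$, $p=8$, $\vp_2=t^3$, $J=[0,1]$ and $M$ in place of $N$. Since $\lambda N\gg M^{-2}$, we conclude that $\Sigma\ll\lambda NM^{4+\ve}$.

The right side of \eqref{red} is now $\ll N^{\ve-1}H^3M^3=N^{2+\ve}$, which proves \eqref{goal}. By \eqref{RS}, the range $0\leq y\leq N^{-5/2}$ also contributes $O(N^{2+\ve})$. Summing over dyadic $\lambda$ and rescaling $y$, we obtain
$$
I_8(N^{-9/4})\ll N^{17/4+\ve}.
$$
A neighbourhood of the origin shows that $I_8(N^{-9/4})\gg N^{17/4}$. Also $I_8\ll I_8(\lambda)$ for $0<\lambda\leq1$. To see this, integrate over $|y|\leq1$ against the positive definite weight $1-|y|$ and keep only the exact solutions.

For the 10th moment we use \cite[Theorem 1.1]{W}. Applied to the polynomials $t,t^2,t^4$, it gives
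$$
\int_{[0,1]^3}\Big|\sum_{N<k\leq2N}e(kz+k^2x+k^4y)\Big|^{12}dxdydz\ll N^{6+\ve}.
$$
Among the solutions counted by $I_{12}$, the form $k_1+\dots+k_6-k_7-\dots-k_{12}$ takes $O(N)$ values. The number of solutions with a given value is at most the last integral. Hence $I_{12}\ll N^{7+\ve}$, and $I_{10}\leq(I_8I_{12})^{1/2}$ completes the proof of \eqref{new}.

\begin{theorem}\label{rs}
$I_8\ll I_8(N^{-\frac94})\ll N^{\frac{17}4+\ve}$ and $I_{10}\ll N^{\frac{45}8+\ve}$.
\end{theorem}

\end{document}
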